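# When Are Majorana Neutrinos Flavor-Blind? Exact Selection Rules and Conditions for Anarchy in Flavor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nir and Shadmi showed, in a two-generation Froggatt-Nielsen model, that neutrinos of different horizontal charges can be anarchical if lepton number and the horizontal symmetry are broken at the same scale, $M_L\sim M_H$. We derive the selection rule of their framework for an arbitrary set of heavy singlets, and use it to classify three-generation anarchy. Let $M_F$ be the messenger scale and $g$ the greatest common divisor of the charge differences of the lepton doublets. Anarchy can be realized if and only if $M_L\sim M_F(M_H/M_F)^{g/2k}$ for a positive integer $k$. The known mechanism thus works exactly when all charge differences are even, but there are new solutions both above and below $M_H$. We also find which solutions survive when all singlets have lepton number $\pm1$. In that case the charges $(2,1,0)$ never give anarchy, while $(1,0,0)$ do so at $M_L^2\sim M_HM_F$.

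**Introduction.** Lepton mixing shows little of the structure found in the quark sector. Two angles are large, the third has $\sin\theta_{13}\simeq0.15$, and the oscillation data require only a mild mass hierarchy. This pattern is compatible with anarchy, a neutrino mass matrix whose entries are all comparable [1]. In Froggatt-Nielsen (FN) models [2,3], anarchy is usually arranged by giving the lepton doublets equal charges (see [4] for a comparison with other assignments).

Nir and Shadmi [5] pointed out an alternative. Heavy singlets that are chiral under lepton number get their masses at the scale $M_L$, so the naive selection rules [6] need not apply. They gave three two-generation examples, one of which is anarchical at $M_L\sim M_H$ although its doublets have different charges. They did not give a general rule, or say which charges and scales allow anarchy.

Three-generation variants were built in [7,8]. There the fields that break lepton number carry horizontal charge, and the result is an approximate $L_e-L_\mu-L_\tau$ symmetry instead of anarchy. Other departures from naive FN counting appear in clockwork and inverted models [9,10] and in models with "wrinkles" [11]. Large mixing from singlet chains of equal length was obtained in [12].

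Here we answer both questions left open in [5]. Theorem 1 gives the size of every entry of the light mass matrix. Theorem 2 gives necessary and sufficient conditions for anarchy. Our constructions generalize the chain of singlets in Model III of [5]. We also use two standard tools: the rescaling of a matrix by the dual variables of an assignment problem (see [13]), and the counting of messengers through a determinant [3].

**The Supersymmetric Framework.** We adopt the setting of [5]. The symmetry is $G_{\rm SM}\times U(1)_H\times U(1)_L$, and we write charges as $(H,L)$. Apart from the electroweak scale, there are three scales:

1. $M_F$, the mass of vector-like FN fields;
2. $M_H$, the VEV of a field $S_H$ with charges $(-1,0)$;
3. $M_L$, the common VEV of fields $S_L,\bar S_L$ with charges $(0,\pm2)$.

We define
$$\lambda=\frac{M_H}{M_F},\qquad \rho=\frac{M_L}{M_F}=\lambda^p,\qquad p>0, \tag{1}$$
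and study $\lambda\to0$ at fixed $p$. The parameters of [5] are $\lambda_H=\lambda$ and $\lambda_L=\lambda/\rho$, and the anarchy found there has $p=1$.

The Higgs doublet $\phi_u$ is neutral under both $U(1)$'s. The lepton doublets $L_i$ have integer charges $h_1\ge h_2\ge h_3\ge0$, not all equal. We set
$$d_i=h_i-h_3,\qquad g=\gcd(d_1,d_2).$$

There are finitely many heavy singlets, $n(H,L)$ of each type. Here $H$ is an integer and $L$ is odd, since singlets of even $L$ do not mix with neutrinos. As in [5], the singlets are vector-like under $U(1)_H$:
$$\sum_L n(H,L)=\sum_L n(-H,L). \tag{2}$$
We call the singlet sector *ordinary* if it contains only leptons $N_H$ and antileptons $\bar N_H$, with $L=\pm1$. All the examples of [5] are ordinary.

We put $M_F=1$ and regard $\ell_i=\phi_uL_i$ as an external field with charges $(h_i,1)$. Two fields $F,F'$, each a singlet or an $\ell_i$, can have the superpotential term
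$$c_{FF'}\,\lambda^{H+H'}\rho^{|L+L'|/2}\,FF',\qquad H+H'\ge0. \tag{3}$$
Holomorphy forbids terms with $H+H'<0$. Extra factors of $S_L\bar S_L$ multiply $c_{FF'}$ by $1+O(\rho^2)$ and affect none of our estimates.

The *general* superpotential contains all the terms (3). The *renormalizable* one contains only the singlet masses proportional to $M_F$, $S_H$, $S_L$ or $\bar S_L$, and the couplings of $\ell_i$ to singlets with charges $(-h_i,-1)$. We treat both. We assume that all singlets are massive, and work at tree level and to leading order in $\langle\phi_u\rangle$. In units of $\langle\phi_u\rangle^2/M_F$, the light mass matrix is
$$m=V-DM^{-1}D^T, \tag{4}$$
where $V$, $D$ and $M$ collect the $\ell\ell$, $\ell$-singlet and singlet-singlet terms.

The couplings $c$ are fixed and generic, meaning that they lie outside a proper algebraic subset. We write $x\sim y$ if $x/y$ has a finite, nonzero limit.

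**Charged Fermion Parameters.** The charged messengers are vector-like under both $U(1)$'s, so the usual rules apply to them [3,5]. We assume that the charged lepton Yukawa matrix has no holomorphic zeros. Its entries are then of order $\lambda^{h_i+H(\bar e_j)}$, and the left-handed rotation that diagonalizes it mixes $L_i$ and $L_j$ at order $\lambda^{|h_i-h_j|}$. The same holds for canonical normalization. As $\lambda\to0$, these transformations mix only doublets of equal charge. Any large mixing between doublets of different charges must therefore come from $m$.

**Neutrino Parameters.** Two properties of $m$ hold for either superpotential. The rescaling $F\to\lambda^{-H}F$ removes $\lambda$ from (3). The rephasing $F\to i^LF$ sends $\rho\to-\rho$ and $\ell_i\ell_j\to-\ell_i\ell_j$. Hence $m_{ij}$ is $\lambda^{h_i+h_j}$ times an odd rational function of $\rho$, and every nonzero entry obeys
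$$m_{ij}\sim\lambda^{h_i+h_j}\rho^{-K_{ij}},\qquad K_{ij}\ \text{odd}. \tag{5}$$

To find $K_{ij}$, define for each even integer $e$ the index
$$\chi(H,e)=\sum_{L>e}\big[n(-H,-L)-n(H,L)\big]. \tag{6}$$
Consider walks on the lattice of charges $(H,L)$, with steps scored as follows:

1. An $H$-step lowers $H$ by one and scores $0$.
2. An $L$-step from $(H,e+1)$ to $(H,e-1)$ scores $+1$ if $\chi(H,e)>0$, and $-1$ otherwise.
3. An $L$-step from $(H,e-1)$ to $(H,e+1)$ scores $+1$ if $\chi(H,e)<0$, and $-1$ otherwise.

A step followed by its reverse never has positive total score, so the score between given endpoints is bounded above.

**Theorem 1.** *For the general superpotential and any singlets obeying (2), $K_{ij}$ is the highest score of a walk from $(h_i,1)$ to $(-h_j,-1)$.*

The rule depends on the heavy spectrum only through the signs of the indices (6). We prove it in three steps.

*Propagators.* Write $M=A+B$, where $A$ contains the terms with $H+H'=0$. By (2), $A$ consists of square blocks $A_H$. In $A_H$, a field with charges $(H,L)$ labels a row and a field with charges $(-H,-L)$ labels a column; we say that both sit at position $L$. The entry joining positions $L$ and $L'$ is of order $\rho^{|L-L'|/2}$. The index $\chi(H,e)$ is the number of columns above $e$ minus the number of rows above $e$.

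List the fields of each horizontal charge in order of decreasing lepton number. Pair the first field of charge $H$ with the last of charge $-H$, the second with the last but one, and so on. This pairing respects the symmetry of $M$, also for $H=0$, and it joins the $r$-th highest row to the $r$-th highest column. Consequently:

$(*)$ A pair with its column above $e$ and its row below $e$ exists if and only if $\chi(H,e)>0$. A pair with the opposite arrangement exists if and only if $\chi(H,e)<0$.

Choose a function $w(L)$ with $w(e+1)-w(e-1)=\pm1$, the sign being that of $\chi(H,e)$ whenever the index is nonzero. Multiply each row at $L$ by $\rho^{w(L)}$ and each column at $L'$ by $\rho^{-w(L')}$. No entry now has a negative power of $\rho$, and by $(*)$ the paired entries have power zero. The rescaled block therefore has an invertible limit when only the paired couplings are nonzero, and hence also for generic couplings.

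It follows that the element of $A_H^{-1}$ leading from a column at $L'$ to a row at $L$ is $O(\rho^{w(L)-w(L')})$. Choosing the free signs in $w$ to minimize $w(L')-w(L)$ gives
$$(A_H^{-1})_{L'\to L}=O(\rho^{-s}), \tag{7}$$
where $s$ is the score of the straight walk from $(H,L')$ to $(H,L)$.

*Upper bound.* The series $M^{-1}=A^{-1}-A^{-1}BA^{-1}+\dots$ terminates, because $M$ is block triangular. Each term of (4) then describes a walk from $(h_i,1)$ to $(-h_j,-1)$. A coupling between fields with charges $(H,L)$ and $(-H',-L')$ moves from $(H,L)$ to $(H',L')$, with $H'\le H$. Its factor $\rho^{|L-L'|/2}$ is $O(\rho^{-s})$, where $s$ is the score of this move, since every $L$-step scores at least $-1$. A propagator moves at fixed $H$ and obeys (7). Thus $K_{ij}$ is at most the highest score.

*Lower bound.* Let $M_0$ contain only the paired couplings, all set to one. Expand (4) about $M=M_0$, treating $M-M_0$, $D$ and $V$ as independent variables. The nonzero elements of $M_0^{-1}$ are positive, and the sign of each monomial is fixed by its degree. Nothing cancels in this expansion.

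Take a walk with the highest score $K$. By $(*)$, each step of score $+1$ is spanned by a pair whose column lies behind the step and whose row lies ahead of it. Replace the step by a detour to that column, the propagator $M_0^{-1}$ of the pair, and a return from the row to the end of the step. If each $L$-step of the detour and the return is charged a factor $\rho$, the net factor is $\rho^{-1}$.

Now replace each stretch between propagators, and the two end stretches, by a single coupling (3). That coupling exists because $H$ never increases, and its power of $\rho$ is at most the number of $L$-steps it replaces. We obtain a Taylor coefficient that is at least of order $\lambda^{h_i+h_j}\rho^{-K}$.

Finally, $\det M=\pm\prod_H\det A_H$ has the same order in $\rho$ at $M_0$ as at generic couplings, by the first step. So $\lambda^{-h_i-h_j}\rho^{K_{ij}}m_{ij}$ is analytic in $\rho$ and the couplings near $\rho=0$, $M=M_0$. Every Taylor coefficient of $m_{ij}$ is therefore $O(\lambda^{h_i+h_j}\rho^{-K_{ij}})$, which gives $K_{ij}\ge K$. ∎

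For an ordinary sector the rule is simpler. The only nonzero indices are
$$\chi_H\equiv\chi(H,0)=\#\bar N_{-H}-\#N_H=\chi_{-H}.$$
An optimal walk stays on $L=\pm1$, and its $L$-steps alternate as down, up, …, down. Removing a step of score $-1$ together with a neighboring $L$-step does not lower the score. So we may assume that either all the $L$-steps score $+1$, or there is just one. This gives
$$m_{ij}\sim\lambda^{h_i+h_j}\rho^{\,1-2R_{ij}}, \tag{8}$$
where $R_{ij}$ is the number of runs of positive terms in the sequence $\chi_{h_i},\chi_{h_i-1},\dots,\chi_{-h_j}$, after its zeros are deleted. For the renormalizable superpotential, (8) remains an upper bound, because in an ordinary sector all of $A$ is renormalizable.

The three models of [5] provide a check. They have $(h_1,h_2)=(2,0)$, and the signs of $(\chi_0,\chi_1,\chi_2)$ are $(+,0,0)$, $(0,+,0)$ and $(+,-,+)$. The values of $(R_{11},R_{12},R_{22})$ are $(1,1,1)$, $(1,1,0)$ and $(3,2,1)$. Equation (8) reproduces all three mass matrices.

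**Neutrino Anarchy.** Let $\hat m$ be the limit of $m$ after division by its leading power of $\lambda$. We call a model *anarchical* if $\hat m$ ranges over a dense set of complex symmetric matrices as the couplings vary. We call it *structured* if one of the following holds:

1. One doublet decouples: $\hat m_{ij}=0$ for some $i$ and both $j\ne i$.
2. Up to a permutation, the only nonzero entries are $\hat m_{12}=\hat m_{21}$ and $\hat m_{13}=\hat m_{31}$.

Doublets of equal charge enter symmetrically. In the first case we can therefore choose the decoupled doublet to have a charge different from the other two, so the charged lepton rotation cannot restore its mixing. In the second case the limiting masses are in the ratio $1:1:0$. Neither case gives three large angles together with nondegenerate masses.

**Theorem 2.** *The following statements hold for both the general and the renormalizable superpotential.*

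*(a) An anarchical model exists if and only if*
$$p=\frac{g}{2k},\qquad k=1,2,\dots \tag{9}$$
*Singlets with $|L|\le2k+1$ suffice.*

*(b) An anarchical model with an ordinary singlet sector exists if and only if (9) holds and either $2k\le g$, or $2k=g+1$ and two of the $h_i$ are equal.*

*When the condition in (a) fails, every model is structured. When the condition in (b) fails, every ordinary model is structured.*

*Necessity in (a).* Draw a graph on the three doublets, with an edge or a loop for each nonzero $\hat m_{ij}$. If the model is not structured, this graph is connected and is not bipartite. Any two vertices are then joined by a sequence of edges of even length.

If $\hat m_{ij}$ and $\hat m_{il}$ are both nonzero, (5) gives
$$h_j-h_l=p\,(K_{ij}-K_{il})\in2p\,\mathbb Z.$$
Applying this to successive pairs of edges puts all charge differences in $2p\,\mathbb Z$. Hence $g\in2p\,\mathbb Z$, which is (9).

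*Necessity in (b).* We first show that in an ordinary sector
$$m_{ij}=O(\epsilon_i\epsilon_j\,m_{33}),\qquad \epsilon_i=\begin{cases}\lambda^{d_i}\rho^{-d_i-1},&d_i>0,\\ 1,&d_i=0.\end{cases} \tag{10}$$
For the general superpotential this follows from (8), because adding $d$ terms to one end of a sequence creates at most $\lceil d/2\rceil$ positive runs.

In the renormalizable theory, missing fields might suppress $m_{33}$ below (8), so a separate argument is needed. Let $B_H$ be the $S_H$ coupling between singlets of charges $H$ and $1-H$. Set $T_H=-A_H^{-1}B_H$, which is $O(\lambda/\rho)$ by (7). The propagator $G_H$ among the singlets of charge $-H$ obeys
$$G_0=A_0^{-1},\qquad G_H=T_HG_{H-1}T_H^T.$$
With $h=h_3$, and $y_i$ the Yukawa couplings of $\ell_i$,
$$m_{ij}=-y_i^T\,T_{h_i}\cdots T_{h+1}\,G_h\,T_{h+1}^T\cdots T_{h_j}^T\,y_j. \tag{11}$$

Split $G=G_h$ into blocks belonging to antileptons, $a$, and leptons, $b$. We may assume that there are antileptons, since otherwise $L_3$ decouples. Because $y_3$ is generic and couples only to $a$, the entry $m_{33}$ has the order of the largest entry of $G_{aa}$.

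For a small constant matrix $E$, consider
$$U=\begin{pmatrix}1&\rho E\\0&1\end{pmatrix}.$$
Replace $A_h$ by $A_hU$, or by $U^TA_0U$ if $h=0$. The new block has the allowed form, with couplings that are polynomial in $\rho$ and close to the old ones. The bound on the order of $G_{aa}$ is therefore unchanged. On the other hand, $G\to U^{-1}G(U^{-1})^T$, so that
$$G_{aa}\to G_{aa}-\rho\,(EG_{ba}+G_{ab}E^T)+\rho^2EG_{bb}E^T.$$
The terms linear and quadratic in $E$ must separately be $O(m_{33})$, for all $E$. Hence $G_{ab}=O(m_{33}/\rho)$ and $G_{bb}=O(m_{33}/\rho^2)$. Inserting these bounds in (11) proves (10).

Now assume (9) with $2k>g$. For $d_i>0$,
$$\epsilon_i=\rho^{\,(2k-g)\,d_i/g-1}.$$
All these exponents are non-negative. That of $\epsilon_1$ is positive unless $2k=g+1$ and $d_1=g$, and $d_1=g$ holds exactly when two charges coincide. In every other case the first row of $\hat m$ vanishes, and the model is structured.

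*Construction.* Choose a sign $\sigma$ and odd integers $t_1,t_2,\dots$, and define
$$u(0,L)=\frac{\sigma L}{2},\qquad u(H,L)=u(H-1,t_H)+\frac{|L-t_H|}{2}\quad(H\ge1). \tag{12}$$
Extend this by $u(-H,-L)=-u(H,L)$. The function $u$ changes by $\pm1$ on every $L$-step. It is non-decreasing in $H$, and $u(H,t_H)=u(H-1,t_H)$ for $H\geq1$.

Rescale every field, including the $\ell_i$, as $F=\lambda^{-H}\rho^{u(H,L)}\tilde F$. The term (3) becomes $c_{FF'}\rho^{\omega}\tilde F\tilde F'$, where
$$\omega=\tfrac12|L+L'|+u(H,L)-u(-H',-L')\ge0. \tag{13}$$
The inequality follows from $H\ge-H'$ and the properties just listed. Thus the whole rescaled superpotential has a finite limit as $\rho\to0$.

For each doublet, take a walk that starts at $(h_i,1)$. At each $H\ge1$ it goes straight to $L=t_H$ and then takes an $H$-step. At $H=0$ it goes straight to $(0,\sigma)$. Introduce a separate chain of singlets for each of the three walks:

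1. For each point $P$ visited, add a singlet $X_P$ with charges $-P$.
2. For each step $P\to P'$, add a singlet $Y$. Its charges are $P$ for an $H$-step. For an $L$-step they are whichever of $P,P'$ has the smaller $u$.

These fields obey (2). The terms $YX_P$ and $YX_{P'}$ are renormalizable and have $\omega=0$. The same is true of the coupling of $\ell_i$ to the first $X$ of its chain, and of the $3\times3$ Majorana mass matrix $C$ of the three last $X$'s.

A chain can be shortened at each $H\ge1$ where it has an $L$-step. Drop the $X$ at $(H,t_H)$ and identify the two adjacent $Y$'s, which have the same charges. The remaining consecutive couplings still have $\omega=0$.

Set the couplings along the chains to one, let $C$ be invertible, and set all other couplings to zero. Each $Y$ then equates its two neighbors up to a sign. The rescaled singlet mass matrix is invertible, and the rescaled light mass matrix is $-C^{-1}$ up to signs of the fields. Invertibility of the limit persists for generic couplings, renormalizable or not. With $u_i=u(h_i,1)$, we conclude that
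$$m_{ij}=\lambda^{h_i+h_j}\rho^{-u_i-u_j}\big[\mu_{ij}+O(\rho^2)\big], \tag{14}$$
where $\mu$ is a rational function of the couplings whose values include every invertible symmetric matrix. The model is anarchical if $h_i-p\,u_i$ is independent of $i$. For $p=g/2k$ this reads
$$u_i-u_3=2k\,d_i/g. \tag{15}$$

*Sufficiency in (a).* Take $\sigma=+1$ and $t_H=1$ for $H\le h_3$. Divide the higher values of $H$ into consecutive blocks of length $g$, and set $t_H=1+2k$ and $t_H=1-2k$ on alternate blocks, starting with $1+2k$. By (12), $u(H,1)$ increases by $2k$ from the end of one block to the end of the next. This gives (15), and all singlets have $|L|\le2k+1$.

*Sufficiency in (b).* Let $\mathcal S$ be a set of positive integers, no two of them consecutive. Put $t_H=-1$ for $H\in\mathcal S$ and $t_H=+1$ otherwise. Take $\sigma=-1$ if $1\in\mathcal S$, and $\sigma=+1$ otherwise. All singlets are then ordinary. By (12), $u(H,1)-u(H-1,1)$ equals $2$ for $H\in\mathcal S$ and $0$ otherwise.

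If $2k\le g$, let $\mathcal S$ contain the second, fourth, …, $2k$-th element of each block. If $2k=g+1$ and $d_1=g$, take $\mathcal S=\{h_3+1,h_3+3,\dots,h_3+g\}$. In both cases (15) holds. ∎

The construction also fixes the smallest number of singlets.

**Corollary.** *A renormalizable anarchical model has at least $3+2(h_1+h_2+h_3)$ singlets. This number is attained in every case of Theorem 2(b), except possibly when $2k=g+1$ and $h_3=0$.*

For the bound we use the determinant argument of [3]. With $n$ singlets, the determinant of the full neutrino mass matrix is a homogeneous polynomial of degree $n+3$ in $\phi_u,M_F,S_H,S_L,\bar S_L$. It is nonzero if $\det m\ne0$. Each term contains $\phi_u^6$ and, by $U(1)_H$ and (2), $S_H^{2\sum h_i}$. Hence $n+3\ge6+2\sum h_i$.

Conversely, the shortened ordinary chains have two singlets for each $H=1,\dots,h_i$ and one at $H=0$. The only exception is a chain with $h_i=0$ and $\sigma=-1$, which arises only in the excepted case. ∎

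**Explicit Examples.** For ordinary singlets, Theorem 2 gives the following values of $p$.

| Doublet charges | Values of $p$ that allow anarchy |
|---|---|
| $(1,0,0)$, $(1,1,0)$ | $1/2$ |
| $(2,0,0)$, $(4,2,0)$ | $1$ |
| $(3,0,0)$ | $3/4$, $3/2$ |
| $(4,0,0)$, $(6,2,2)$ | $1$, $2$ |
| $(2,1,0)$, $(3,1,0)$, $(3,2,0)$ | none |

We describe three renormalizable models, none of which has $M_L\sim M_H$.

**Model A** has doublet charges $(1,0,0)$ and seven singlets:
$$\bar N_{-1},\quad \bar N_{+1},\quad \bar N_0^a\ (a=2,3),\quad N_0^i\ (i=1,2,3).$$
Here $\chi_0<0<\chi_1$, and
$$m\sim\begin{pmatrix}\lambda^2/\rho^3&\lambda/\rho&\lambda/\rho\\ \lambda/\rho&\rho&\rho\\ \lambda/\rho&\rho&\rho\end{pmatrix}. \tag{16}$$
All entries are comparable when $M_L^2\sim M_HM_F$. To see that the model is then anarchical, keep only the terms
$$W=\bar N_{-1}(\ell_1+\rho\bar N_{+1})+\lambda\bar N_{+1}N_0^1+\bar N_0^a(\ell_a+N_0^a)+\tfrac12\rho\,Q_{ij}N_0^iN_0^j.$$
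Integrating out the singlets at $\lambda=\rho^2$ gives
$$W=\tfrac12\rho\left[Q_{ab}\ell_a\ell_b-\frac{(\ell_1+Q_{1a}\ell_a)^2}{Q_{11}}\right].$$
This is an arbitrary symmetric mass matrix with $m_{11}\ne0$. By (13), with $\sigma=t_1=-1$, the other allowed couplings preserve the scaling (16).

**Model B** has doublet charges $(2,1,0)$, which are excluded for ordinary singlets. Take $\sigma=t_1=-1$ and $t_2=3$. The shortened chains have the following charges $(H,L)$:
$$\begin{aligned}
L_1:&\quad(-2,-1),\ (2,3),\ (-1,-3),\ (1,1),\ (-1,-1),\ (1,-1),\ (0,1);\\
L_2:&\quad(-1,-1),\ (1,-1),\ (0,1);\\
L_3:&\quad(0,-1),\ (0,1),\ (0,1).
\end{aligned}$$
Equation (12) gives $u_i=(\tfrac72,\tfrac32,-\tfrac12)$. By (14), the model is anarchical at $M_L^2\sim M_HM_F$, with $m_{ij}\sim\rho$. Two singlets with $|L|=3$ are enough to remove the obstruction.

**Model C** has doublet charges $(6,2,2)$ and $\mathcal S=\{2,4\}$. It contains 23 ordinary singlets, the minimum for these charges, and has $u_i=(\tfrac92,\tfrac52,\tfrac52)$. It is anarchical at $M_L\sim M_H^2/M_F$, with neutrino masses of order
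$$\lambda^{-6}\,\frac{\langle\phi_u\rangle^2}{M_F}.$$
For $\lambda=1/4$, $\langle\phi_u\rangle=174$ GeV and $M_F=2.4\times10^{18}$ GeV, this is about $0.05$ eV, up to products of order-one couplings. The charges $H(\bar e_j)=(2,2,0)$ give $m_e:m_\mu:m_\tau\sim\lambda^6:\lambda^2:1$, close to the observed ratios.

The mechanism of [5] cannot reach this mass scale with Planck-mass messengers. In an ordinary sector $K_{ij}\le h_i+h_j+1$, so for $p=1$ the masses are at most of order $\langle\phi_u\rangle^2/M_H$. For the same inputs this is $5\times10^{-5}$ eV.

**Conclusions.** In the framework of [5], the dependence of neutrino masses on the heavy sector reduces to a simple rule. When all allowed operators are present, each entry of the mass matrix is fixed, in order of magnitude, by the doublet charges and the signs of the lepton number indices (6).

Breaking the two symmetries at the same scale gives anarchy only if all doublet charges have the same parity, and it is one solution among many. The complete set is $M_L\sim M_F(M_H/M_F)^{g/2k}$. With ordinary singlets, $k$ is bounded, and three distinct charges with coprime differences are excluded at every scale. All the anarchical models that we constructed remain so when operators suppressed by $M_F$ are added.

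These are tree-level, parametric statements for singlets that are vector-like under $U(1)_H$ and doublets with non-negative integer charges. They do not imply that random couplings give the Haar distribution of mixing angles, and they do not explain why the scales should be related. They do show that, within this framework, some relation is unavoidable, and they list all the possibilities.
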